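\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\res{\mathop{\rm res}\limits}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\Fs}{\overset{\star}{F}}
\newcommand{\cs}{\overset{\star}{c}}
\newcommand{\ddt}{\frac{d^2}{dt^2}}

\begin{document}

\title[The dual prepotential for Jacobi group orbit spaces]
{A short derivation of the dual prepotential for Jacobi group orbit spaces of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Jacobi group orbit space of type $A_l$ is a Frobenius manifold, and Riley and
Strachan expressed its dual prepotential in terms of the elliptic trilogarithm.
In this paper a short proof of their theorem is given. All the structure functions,
including those involving the modular parameter, are obtained together from one
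contour integral and Parseval's identity. No modular forms are used, and the
existence of a prepotential is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Given a constant nondegenerate metric $G$ and a function $F$, with third derivatives
$F_{\alpha\beta\gamma}$, the WDVV equations
\[
F_{\alpha\beta\mu}\,G^{\mu\nu}F_{\nu\gamma\delta}
=F_{\delta\beta\mu}\,G^{\mu\nu}F_{\nu\gamma\alpha}
\]
state that the multiplication with structure functions $F_{\alpha\beta\gamma}$ is
associative. A Frobenius manifold \cite{D1}, with multiplication $\circ$, metric $\eta$
and Euler field $E$, provides two solutions. One is its own prepotential. The other
comes from Dubrovin's almost duality \cite{D2}. Where $E$ is invertible one puts
\[
X\star Y=E^{-1}\circ X\circ Y\,,\qquad g(X,Y)=\eta(E^{-1}\circ X,Y)\,,\qquad
\cs(X,Y,Z)=g(X\star Y,Z)\,.
\]
The intersection form $g$ is flat. A {\sl dual prepotential} is a function $\Fs$ whose
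third derivatives, in flat coordinates of $g$, are the components of $\cs\,.$ It is
unique up to quadratic terms.

For the Frobenius manifold on the Jacobi group orbit space $\Omega/J(A_l)$, constructed
by Bertola \cite{B}, this function was found by Riley and Strachan \cite{RS}. Their
formula, Theorem \ref{main} below, involves the elliptic trilogarithm of Beilinson and
Levin \cite{BL,Levin}. Their proof takes $g$ from \cite{B}, computes the components of
$\cs$ along the Cartan subalgebra case by case, and integrates them. (Such components
had appeared in gauge theory \cite{MM}.) Dubrovin's existence theorem then leaves three
families of unknown functions of the modulus $\tau$. These are fixed by showing that the
other components, evaluated at the origin, are cusp forms of weights $2$, $3$ and $4$
and hence vanish. Strachan \cite{S} later verified the WDVV equations for the resulting
function directly, again by modular arguments.

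The aim of this paper is to prove the theorem without these steps. The residue theorem,
applied to one auxiliary function, shows that $\cs$ consists of the second derivatives
of certain periods of $\log\lambda$, where $\lambda$ is the superpotential. These
periods are then seen to be the first derivatives of the Riley--Strachan function.
No individual component of $\cs$ is ever calculated, and the same contour integral
gives $g\,.$

Two of the ideas are borrowed. The description of first derivatives of a prepotential
by periods is due to Krichever \cite{K}; for the $\tau$-derivative see also \cite{DP}.
The closest earlier work is that of Braden, Marshakov, Mironov and Morozov
\cite[\S2.1]{BMMM}, who write these periods down for the present superpotential. They
use them to define a prepotential, take the residue formula from the general theory, and
quote \cite{MM,RS} for the explicit answer. Secondly, the auxiliary function $H$ of
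Section 2 is a combination familiar from the open WDVV equations \cite{A}, which have
been studied for dual Hurwitz structures in \cite{PS,Ma}. What is added here is the use
of $H$ to pass directly from residues to periods, and the evaluation of the
$\tau$-period as an elliptic trilogarithm by Parseval's identity. No result from these
papers is needed in the proof.

The method is described in Section 2 and illustrated on $\mathbb{C}^l/A_l$ in Section 3.
The theorem is proved in Section 4, using elementary formulae derived in the Appendix.

\section{The superpotential and an auxiliary function}

For a Frobenius manifold with superpotential $\lambda(v)$ and primary differential $dv$,
the dual structure is given by Dubrovin's formulae \cite{D1,D2}
\begin{equation}\label{residues}
g(X,X)=\sum\res\frac{(X\log\lambda)^2}{\partial_v\log\lambda}\,dv\,,\qquad
\cs(X,X,X)=\sum\res\frac{(X\log\lambda)^3}{\partial_v\log\lambda}\,dv\,.
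\end{equation}
The sums run over the zeros of $\partial_v\log\lambda$, and $X$ acts at fixed $v\,.$
As in \cite{RS}, these formulae are the starting point, and they may be taken as the
definition of the two tensors.\footnote{In \cite{RS} they are displayed with an overall
minus sign, but the results there for $\Omega/J(A_l)$ correspond to the sign used here.
Reversing it replaces $(g,\Fs)$ by $(-g,-\Fs)$ and does not alter $\star\,.$}
Both tensors are symmetric, so their values on the diagonal determine them.

Let $w$ be a constant multiple of $v$, and denote $\partial/\partial w$ by a prime.
Suppose that the parameters of $\lambda$ depend on a variable $t$, with velocity $X$, in
such a way that the zeros and poles $x_a$ of $\lambda$ keep their orders $k_a$ and are
affine functions of $t\,.$ A dot denotes the $t$-derivative at fixed $w$, whereas $d/dt$
is the total derivative. Put $W=\log\lambda$, let $S$ be a primitive of $W$ in $w$, and
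define
\[
h=\frac{\dot W}{W'}\,,\qquad\qquad H=\frac{\dot W^2}{W'}-\ddot S\,.
\]
Since $\ddot S\,\dot W$ is holomorphic at the zeros of $W'$, the differentials
$H\dot W\,dw$ and $(\dot W^3/W')\,dw$ have the same residues there. The term $\ddot S$
is included because it makes $H$ keep its form in a moving frame.

\begin{lem}\label{moving}
If $y$ is an affine function of $t$, then
\begin{equation}\label{frame}
h(y)=\frac{\frac{d}{dt}W(y)}{W'(y)}-\dot y\,,\qquad\qquad
H(y)=\frac{\bigl(\frac{d}{dt}W(y)\bigr)^2}{W'(y)}-\ddt S(y)\,.
\end{equation}
Moreover $h$ and $H$ are holomorphic at each $x_a$, with
\[
h(x_a)=-\dot x_a\,,\qquad\qquad H(x_a)=-\ddt S(x_a)\,.
\]
\end{lem}

\begin{proof}
For (\ref{frame}), substitute $\frac{d}{dt}W(y)=\dot W+\dot yW'$ and
$\ddt S(y)=\ddot S+2\dot y\dot W+\dot y^2W'\,.$ Now take $y=x_a+\epsilon\,.$ Up to
functions holomorphic in $(\epsilon,t)$, one has $W(y)=k_a\log\epsilon$ and
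$S(y)=k_a\epsilon\log\epsilon\,.$ These singular terms do not depend on $t$, so the
total derivatives in (\ref{frame}) are holomorphic at $\epsilon=0\,.$ Since $1/W'(y)$
vanishes there, the result follows.
\end{proof}

The notation $A\simeq B$ will mean that $A-B$ is an affine function, with constant
coefficients, of the variables involved. Along a straight line such a difference is
annihilated by $d^2/dt^2\,.$

\section{The orbit space $\mathbb{C}^l/A_l$}

This known case \cite{D2} is not needed later, but it shows the mechanism. Take $w=v$
and $\lambda=\prod_{i=0}^l(v-z_i)$ with $\sum z_i=0$, so that
$S=\sum_i(v-z_i)\bigl(\log(v-z_i)-1\bigr)\,.$ The function
\[
\Fs=-\frac12\sum_{i<j}(z_i-z_j)^2\log(z_i-z_j)
\]
satisfies $\partial\Fs/\partial z_i\simeq-S(z_i)\,.$ At infinity $H\dot W=O(v^{-3})$,
and at $z_i$ the residue of $\dot W$ is $-\dot z_i\,.$ The residue theorem and
Lemma \ref{moving} therefore give
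\[
\cs(X,X,X)=\sum_i\dot z_iH(z_i)
=\ddt\sum_i\dot z_i\frac{\partial\Fs}{\partial z_i}=\frac{d^3\Fs}{dt^3}\,.
\]
On a torus two boundary terms appear as well, one for each of the two extra coordinates.

\section{The orbit space $\Omega/J(A_l)$}

The space $\Omega$ has coordinates $u\in\mathbb{C}$, $\tau\in\mathbb{H}$ and
$z_0,\ldots,z_l$ with $\sum z_i=0\,.$ The superpotential is \cite{B}
\[
\lambda(v)=e^{2\pi iu}\prod_{i=0}^l\frac{\vartheta_1(v-z_i|\tau)}{\vartheta_1(v|\tau)}\,,
\]
where $\vartheta_1$ is normalized as in \cite{WW}, with $q=e^{i\pi\tau}\,.$ To treat
the zeros and the pole alike, put $k_0=\cdots=k_l=1$, $k_{l+1}=-(l+1)$ and $z_{l+1}=0$,
and let the indices $a,b$ run from $0$ to $l+1\,.$ Rescale the variables by
\[
w=2iv\,,\qquad x_a=2iz_a\,,\qquad U=2\pi iu\,,\qquad T=2\pi i\tau\,.
\]
Then $\Re T<0$ and
\begin{equation}\label{balance}
\sum_ak_a=0\,,\qquad\qquad\sum_ak_ax_a=0\,,
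\end{equation}
so $\lambda$ is elliptic in $w$, with periods $2\pi i$ and $T\,.$ Also
$dv/\partial_vW=-\frac14\,dw/W'\,.$

Let $L(x)=\mathcal{L}i_3[e^T,e^x]$ be the elliptic trilogarithm (\ref{defL}). By
(\ref{theta}) and (\ref{balance}) one may take
\[
W=U-\sum_ak_aL''(w-x_a)\,,\qquad\qquad S=Uw-\sum_ak_aL'(w-x_a)\,.
\]
Let $(U,x_a,T)$ move along an arbitrary straight line in $\Omega\,.$ Termwise
differentiation of (\ref{defL}), with (\ref{balance}), shows that $W'$, $\dot W$ and
$\ddot S$ are single-valued meromorphic functions of $w$ with period $2\pi i$, whose
poles lie at the $x_a$ and their lattice translates.

The dual structure is defined where the $x_a$ are distinct modulo the lattice. This set
is connected and the tensors (\ref{residues}) are holomorphic on it. It is therefore
enough to work in the open subset where $|\Re x_a|<-\frac12\Re T$ for all $a\,.$ On the
cylinder $\mathbb{C}/2\pi i\mathbb{Z}$, let $C$ be the circle $\Re w=\frac12\Re T$,
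displaced slightly if it meets a zero of $W'\,.$ The annulus between $C$ and $C-T$ is a
fundamental domain containing the $x_a\,.$ Denote the mean value over $C$ by
$\langle f\rangle=\frac1{2\pi i}\int_Cf\,dw\,.$ By (\ref{fourier}) and (\ref{balance}),
near $C$ one has the branch
\begin{equation}\label{Wseries}
W=U-\sum_{r\geq1}\sum_ak_a\,\frac{e^{r(w-x_a)}+e^{r(T+x_a-w)}}{r(1-e^{rT})}\,.
\end{equation}
In particular $\langle\dot W\rangle=\dot U$ and $\langle W'\rangle=0\,.$

\begin{lem}\label{contour}
Let $f$ be meromorphic on the cylinder, with $f(w-T)=f(w)+\kappa$ for some $\kappa$
independent of $w$, and with poles only at zeros of $W'\,.$ Then
\begin{equation}\label{master}
\sum_{W'=0}\res f\dot W\,dw=\sum_ak_a\dot x_af(x_a)+\dot U\kappa+\dot T\langle fW'\rangle\,.
\end{equation}
In particular, the intersection form is
\[
g=2\pi^2\,du\,d\tau-\sum_{i=0}^l(dz_i)^2\Big|_{\sum z_j=0}\,.
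\]
\end{lem}

\begin{proof}
Differentiating $\lambda(w-T)=\lambda(w)$ gives
$\dot W(w-T)=\dot W(w)+\dot TW'(w)\,.$ The sum of all residues of $f\dot W\,dw$ in the
annulus is therefore
\[
\bigl\langle(f+\kappa)(\dot W+\dot TW')-f\dot W\bigr\rangle
=\dot U\kappa+\dot T\langle fW'\rangle\,.
\]
The residue at $x_a$ is $-k_a\dot x_af(x_a)$, and (\ref{master}) follows.

For $f=h$ one has $\kappa=\dot T$, $h(x_a)=-\dot x_a$ and $\langle hW'\rangle=\dot U\,.$
Hence $-4g(X,X)=2\dot U\dot T-\sum_ak_a\dot x_a^2$, which is the stated formula.
\end{proof}

Thus $(u,{\bf z},\tau)$ are flat coordinates for $g\,.$ Now define
\begin{equation}\label{Phi}
\Phi=\frac12TU^2-\frac12U\sum_ak_ax_a^2+\frac12\sum_{a,b}k_ak_bL(x_a-x_b)\,,
\end{equation}
the terms $a=b$ being included. Its partial derivatives, denoted by subscripts, are
taken before the constraints on the $x_a$ are imposed. They are periods of $W\,.$

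\begin{prop}\label{periods}
On $\Omega$,
\[
\Phi_{x_a}\simeq-k_aS(x_a)\,,\qquad
\Phi_U\simeq S(w)-S(w-T)\,,\qquad
\Phi_T=\tfrac12\langle W^2\rangle\,.
\]
\end{prop}

\begin{proof}
Since $L'(-x)\simeq-L'(x)$ and $L'(0)$ is a constant, by (\ref{odd}),
\[
\Phi_{x_a}\simeq-k_aUx_a+k_a\sum_bk_bL'(x_a-x_b)=-k_aS(x_a)\,.
\]
By (\ref{shift}) and (\ref{balance}),
\[
S(w)-S(w-T)\simeq UT-\frac12\sum_ak_a(w-x_a)^2=UT-\frac12\sum_ak_ax_a^2=\Phi_U\,.
\]
Finally, Parseval's identity applied to (\ref{Wseries}) gives
\[
\frac12\langle W^2\rangle
=\frac12U^2+\sum_{a,b}k_ak_b\sum_{r\geq1}\frac{e^{rT}e^{r(x_a-x_b)}}{r^2(1-e^{rT})^2}\,.
\]
This equals $\Phi_T$ by (\ref{LT}). The polynomial terms in (\ref{LT}) do not
contribute, because (\ref{balance}) implies
$\sum_{a,b}k_ak_b=\sum_{a,b}k_ak_b(x_a-x_b)^2=0\,.$
\end{proof}

\begin{thm}[Riley--Strachan \cite{RS}]\label{main}
The dual prepotential of $\Omega/J(A_l)$ is\footnote{The factor $\frac12$ in front of
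$u\sum z_i^2$ is missing in the preprint version of \cite{RS}. It is required by the
relation $\cs(\partial_u,\cdot\,,\cdot)=2\pi i\,g$ used there, and it is present in the
restatement in \cite{S}.}
\[
\Fs=2\pi i\left[\frac12\pi^2\tau u^2-\frac12u\sum_{i=0}^lz_i^2\right]+\Fs_{quantum}\,,
\]
evaluated on the plane $\sum z_i=0$, where, with $i$ and $j$ running from $0$ to $l$,
\begin{eqnarray*}
\Fs_{quantum}&=&-\frac18\sum_{i\neq j}
\left\{\mathcal{L}i_3[q^2,e^{2i(z_i-z_j)}]-\mathcal{L}i_3[q^2,1]\right\}\\
&&+\frac{l+1}{4}\sum_i
\left\{\mathcal{L}i_3[q^2,e^{2iz_i}]-\mathcal{L}i_3[q^2,1]\right\}\,.
\end{eqnarray*}
\end{thm}

\begin{proof}
By Lemma \ref{moving} and Proposition \ref{periods}, $H$ is holomorphic at $x_a$ and
\[
k_aH(x_a)=\ddt\Phi_{x_a}\,.
\]
Take $y=w-T$ in (\ref{frame}). Since $W(w-T)-W(w)$ is a constant and
$S(w-T)\simeq S(w)-\Phi_U$, this gives
\[
H(w-T)=H(w)+\ddt\Phi_U\,.
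\]
Integrating by parts around $C$, on which $\ddot S$ and $W$ are single-valued,
\[
\langle HW'\rangle=\langle\dot W^2-\ddot SW'\rangle=\langle\dot W^2+\ddot WW\rangle
=\ddt\,\tfrac12\langle W^2\rangle=\ddt\Phi_T\,.
\]
So Lemma \ref{contour} applies to $f=H$, and yields
\[
-4\,\cs(X,X,X)=\sum_{W'=0}\res H\dot W\,dw
=\ddt\Bigl(\sum_a\dot x_a\Phi_{x_a}+\dot U\Phi_U+\dot T\Phi_T\Bigr)
=\frac{d^3\Phi}{dt^3}\,.
\]
The line was arbitrary, so $-\frac14\Phi$ is a dual prepotential.

It remains to return to the original variables. As $\sum_{a,b}k_ak_b=0$, one may replace
$L(x_a-x_b)$ by $L(x_a-x_b)-L(0)$ in (\ref{Phi}), which removes the terms $a=b\,.$
The pairs with $a,b\leq l$ give the first sum in $\Fs_{quantum}\,.$ The pairs containing
the index $l+1$ give the second, since $L$ is even up to a quadratic polynomial. The
first two terms of (\ref{Phi}) give the cubic part of $\Fs\,.$
\end{proof}

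\section*{Comments}

\begin{itemize}

\item The WDVV equations for $\Fs$ follow from \cite{D2}. They also follow from
Lemma \ref{contour} by a standard argument (compare \cite{BMMM}). The elliptic function
$W'$ has $l+2$ simple poles, so the algebra
$\mathcal{A}=\bigoplus_{W'(p)=0}\mathcal{O}_p/(W')$ has dimension $l+2=\dim\Omega\,.$
By (\ref{residues}), $g$ and $\cs$ are obtained by applying one linear functional on
$\mathcal{A}$ to products of the elements $XW\,.$ Since $g$ is nondegenerate, the map
$X\mapsto XW$ is injective and hence bijective. It carries $\star$ to the
multiplication of $\mathcal{A}$, which is associative.

\item The values of the $k_a$ entered the calculation of $\cs$ only through
(\ref{balance}). So $-\frac14\Phi$ is a prepotential for the tensor $\cs$ of
$\lambda=e^{2\pi iu}\prod_a\vartheta_1(v-z_a|\tau)^{k_a}$, for any nonzero integers
$k_a$ satisfying (\ref{balance}). This covers the genus-one Hurwitz spaces and
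discriminant strata whose study is proposed in \cite{RS}; see also \cite{R}.

\end{itemize}

\appendix
\section{Elementary properties of the elliptic trilogarithm}

Let $Li_N(\zeta)=\sum_{r\geq1}\zeta^r/r^N$, continued analytically. The elliptic
trilogarithm \cite{BL,Levin}, normalized as in \cite{RS} and with the Bernoulli numbers
written out, is $L(x)=\mathcal{L}i_3[e^T,e^x]$, where
\begin{equation}\label{defL}
L(x)=\sum_{n\geq0}Li_3(e^{nT+x})+\sum_{n\geq1}Li_3(e^{nT-x})
+\frac{x^3}{12}-\frac{x^2T}{24}+\frac{T^3}{720}\,.
\end{equation}
Principal branches are taken in all but finitely many terms, and the series converge
locally uniformly. One has $\partial_yLi_N(e^y)=Li_{N-1}(e^y)$, and
$Li_0(e^y)=e^y/(1-e^y)$ is single-valued. Hence a change of branch alters $L$ by a
quadratic polynomial in $(x,T)$, and $L'$ by an affine function. Neither change affects
the argument above.

Since $Li_1(\zeta)=-\log(1-\zeta)$, the product formula \cite{WW}
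\[
\vartheta_1(v|\tau)=iq^{1/4}e^{-iv}\prod_{n\geq1}
(1-q^{2n})(1-q^{2n-2}e^{2iv})(1-q^{2n}e^{-2iv})
\]
says that
\begin{equation}\label{theta}
\log\vartheta_1(v|\tau)=-L''(2iv)+\text{a function of }\tau\,.
\end{equation}

Integrating the identity $Li_0(e^y)+Li_0(e^{-y})=-1$ shows that
$Li_2(e^y)+Li_2(e^{-y})\simeq-\frac12y^2$, and that
$Li_3(e^y)-Li_3(e^{-y})+\frac16y^3$ is a quadratic polynomial in $y\,.$ The terms of
(\ref{defL}) with $n\geq1$ pair into even functions of $x\,.$ So $L(x)-L(-x)$ is a
quadratic polynomial in $x$ alone, and
\begin{equation}\label{odd}
L'(-x)\simeq-L'(x)\,,\qquad\qquad L'(0)=Li_2(1)\,.
\end{equation}
Under $x\mapsto x-T$ the two series in $L'$ telescope, leaving
\begin{equation}\label{shift}
\begin{split}
L'(x-T)-L'(x)&=Li_2(e^{x-T})+Li_2(e^{T-x})-\frac{xT}{2}+\frac{T^2}{3}\\
&\simeq-\frac{x^2}{2}+\frac{xT}{2}-\frac{T^2}{6}\,.
\end{split}
\end{equation}
Finally, expanding the polylogarithms and summing the geometric series in $n$ gives, for
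$\Re T<\Re x<0$,
\begin{equation}\label{fourier}
L''(x)=\sum_{r\geq1}\frac{e^{rx}+e^{r(T-x)}}{r(1-e^{rT})}+\frac x2-\frac T{12}\,,
\end{equation}
and, for $|\Re x|<-\Re T$,
\begin{equation}\label{LT}
\frac{\partial L}{\partial T}(x)
=\sum_{r\geq1}\frac{e^{rT}\,(e^{rx}+e^{-rx})}{r^2(1-e^{rT})^2}
-\frac{x^2}{24}+\frac{T^2}{240}\,.
\end{equation}

\end{document}
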